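\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\DE}{{\rm DE}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent {\LARGE\bf A Short Proof of the No-Go Theorem\\
for Linear Second-Order Parabolic Equations\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{115mm}{\small
Popovych showed that finding the reduction operators of a linear $(1+1)$-dimensional
second-order parabolic equation is equivalent to solving that equation, and that the
point transformations and Lie reductions of the determining equations all come from it.
We give a short self-contained proof of this chain of statements.
The correspondence between operators and solution families follows from one linear
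ordinary differential equation along characteristics.
The point transformations are found from the invariance of characteristic directions,
without solving a system of determining equations for them.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Bluman and Cole~\cite{BC} introduced nonclassical symmetries, now also called reduction
operators, for the heat equation and found that their determining equations are nonlinear.
Fushchych, Shtelen, Serov and Popovych~\cite{FSSP} transformed these equations back to the
heat equation. Results of this kind are called ``no-go'' theorems.
For operators with zero coefficient of~$\p_t$, such a theorem holds for general evolution
equations~\cite{ZL}. Popovych~\cite{P} treated all reduction operators of the equations
\begin{equation}\label{EqL}
\Delta:=Lu-F=0,\qquad L=\p_t-A\p_x^2-B\p_x-C,\qquad A\ne0,
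\end{equation}
where $F=0$ and $A$, $B$, $C$ are analytic functions of~$(t,x)$.
His main result has three parts.
Reduction operators correspond bijectively to families of solutions, and this linearizes
the determining equations \cite[Theorems~2 and~3]{P}.
Every point transformation between determining equations is induced by one between the
original equations \cite[Theorems~4 and~5]{P}.
Lie-invariant solutions of the determining equations are described by Lie symmetries of the
original equation \cite[Theorems~6 and~7, Propositions~1 and~2]{P}.

In~\cite{P}, the first part starts from determining equations whose derivation is omitted,
and it uses the general reduction theorem of~\cite{ZTP} in both directions.
It was later placed within the theories of singular reduction operators~\cite{KP08,BKP} and
of generalized conditional symmetries~\cite{KP11}.
For the related Burgers equation there are proofs via the matrix Hopf--Cole
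transformation~\cite{AH} and via the parameter count of~\cite{KP08}, see~\cite{PP}.
The second part is the laborious one.
Its proof in~\cite{P} combines a result of~\cite{PKI} with two applications of the direct
method, of which one is only summarized and the other is a long sequence of splittings.
We know of no later proof of it.

Here all three parts are proved from the prolongation formula and elementary facts on
ordinary differential equations.
In the first part, a transport equation for~$\Delta$ replaces the reduction theorem and the
compatibility theory.
In the second part, one lemma on characteristics serves both kinds of determining equations.
For one kind it yields a contact transformation at once. For the other, composing with
induced transformations leaves a map that is seen to be the identity.
The third part then reduces to the action of a group on the parameters of a family.
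We allow smooth coefficients and an arbitrary term $F=F(t,x)$, which shortens the second part.
The statements of~\cite{P} are the case $F=0$.

Several ingredients are not new. The recovery of an operator from a family of solutions is
taken from~\cite{FSSP,P}. Conditional invariance was interpreted as compatibility
in~\cite{O94}, and a relation of the form $Q\Delta=\mu\Delta$ underlies the reduction
theorem, see~\cite{BKP}. The degree count in Lemma~\ref{LemDE} is standard, cf.~\cite{PP}.
The invariance of characteristics is classical, and Lemma~\ref{LemForm} is known~\cite{PKI};
see also~\cite{KS}. We include proofs of these ingredients where we use them.

Section~\ref{SecDE} contains the transport argument and the determining equations.
The three parts of the result are proved in Sections~\ref{SecLin}, \ref{SecTrans}
and~\ref{SecLie}. Section~\ref{SecDisc} comments on the role of linearity.

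\section{Determining equations and invariant solutions}\label{SecDE}

We work locally and with smooth functions. Analytic data give analytic results throughout.
Let $\mathcal L$ be an equation of the form~\eqref{EqL}, and let $D_t$, $D_x$ be the total
derivatives. A vector field $Q=\tau\p_t+\xi\p_x+\eta\p_u$ on the space of $(t,x,u)$ with
$(\tau,\xi)\ne(0,0)$ has the characteristic $Q[u]=\eta-\tau u_t-\xi u_x$.
A function $u(t,x)$ is \emph{$Q$-invariant} if $Q[u]=0$.
Denote by $\mathcal Q^{(2)}$ the manifold $Q[u]=D_tQ[u]=D_xQ[u]=0$ in the second jet space,
and by $Q_{(2)}$ the second prolongation of~$Q$.

\begin{definition}
$Q$ is a \emph{reduction operator} of~$\mathcal L$ if $Q_{(2)}\Delta=0$ on
$\mathcal L\cap\mathcal Q^{(2)}$.
\end{definition}

The prolongation formula~\cite{O93} gives
\begin{equation}\label{EqProl}
Q_{(2)}\Delta=L\bigl(Q[u]\bigr)+(\tau D_t+\xi D_x)\Delta,
\end{equation}
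where $L$ acts by total derivatives.
If $Q$ is multiplied by a nonvanishing function, then on $\mathcal Q^{(2)}$ this expression
is multiplied by the same function. We identify such operators and, as in~\cite{P}, consider
two cases: the \emph{regular} case $\tau=1$ and the \emph{singular} case $(\tau,\xi)=(0,1)$.
In both cases we claim that
\begin{equation}\label{EqR}
Q_{(2)}\Delta=\mu\Delta+R\quad\mbox{on}\quad\mathcal Q^{(2)},
\end{equation}
where $\mu$ and $R$ depend only on the \emph{datum}~$z$. By definition, $z=(t,x,u)$ in the
singular case and $z=(t,x,u,p)$ with $p=u_x$ in the regular case.

In the singular case, $u_x=\eta$ and $u_{xx}=Q\eta$ on $\mathcal Q^{(2)}$.
Hence $\Delta=u_t-\zeta$ and $Q_{(2)}\Delta=\eta_t+\eta_uu_t-Q\zeta$.
This is~\eqref{EqR} with $\mu=\eta_u$ and
\begin{equation}\label{EqR0}
R=\eta_t+\zeta\eta_u-Q\zeta,\qquad \zeta:=AQ\eta+B\eta+Cu+F.
\end{equation}

In the regular case, put $\nu=2(\xi_x+p\xi_u)-QA/A$. Then
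\[
Q_{(2)}\Delta=M\eta-pM\xi+\nu Au_{xx}-C\eta-pQB-uQC-QF,
\]
where $M=D_t-AD_x^2-BD_x$. On functions of $(t,x,u)$ we have $M=\Lambda+\Delta\p_u$ with
\[
\Lambda=\p_t-A(\p_x+p\p_u)^2-B\p_x+(Cu+F)\p_u.
\]
On $\mathcal Q^{(2)}$ we also have $Au_{xx}=\eta-(\xi+B)p-Cu-F-\Delta$.
This gives~\eqref{EqR} with $\mu=\eta_u-p\xi_u-\nu$ and
\begin{equation}\label{EqR1}
\begin{split}
R={}&\Lambda\eta-p\Lambda\xi+\nu\bigl(\eta-(\xi+B)p-Cu-F\bigr)\\
&-C\eta-pQB-uQC-QF.
\end{split}
\end{equation}

\begin{lemma}\label{LemTransport}
The following conditions are equivalent:

{\rm(i)} $Q$ is a reduction operator of~$\mathcal L$;

{\rm(ii)} $R\equiv0$;

{\rm(iii)} every datum~$z$ is attained by a $Q$-invariant solution of~$\mathcal L$.

\noindent
The solution in {\rm(iii)} is unique and depends smoothly on~$z$.
\end{lemma}

\begin{proof}
Fix a datum $z$ over a point $(t_0,x_0)$. Let $\Gamma$ be the line $t=t_0$ in the regular
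case and the line $x=x_0$ in the singular case.
For a $Q$-invariant function, the condition $\Delta|_\Gamma=0$ is the ordinary differential
equation
\[
Au_{xx}=\eta-(\xi+B)u_x-Cu-F\qquad\mbox{or}\qquad u_t=\zeta,
\]
respectively. Solve it with the initial datum~$z$ and extend the solution along the flow
of~$Q$, which is transversal to~$\Gamma$.
This gives the unique $Q$-invariant function $u^z$ with datum~$z$ and $\Delta|_\Gamma=0$,
and $u^z$ is smooth in~$z$. By~\eqref{EqProl} and~\eqref{EqR}, on this function
\begin{equation}\label{EqTransport}
(\tau D_t+\xi D_x)\Delta=\mu\Delta+R,\qquad \Delta|_\Gamma=0.
\end{equation}
If $R\equiv0$, this is a homogeneous linear equation along each characteristic with zero
initial value, so $u^z$ solves~$\mathcal L$.
Conversely, an invariant solution with datum~$z$ must be~$u^z$, and then~\eqref{EqTransport}
gives $R(z)=0$. Thus (ii)$\Leftrightarrow$(iii).
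The 2-jet of $u^z$ at $(t_0,x_0)$ lies in $\mathcal L\cap\mathcal Q^{(2)}$, so every datum
occurs on that manifold, and~\eqref{EqR} gives (i)$\Leftrightarrow$(ii).
\end{proof}

The determining equation $\DE_0(\mathcal L)$ for singular operators is therefore $R=0$ with
$R$ from~\eqref{EqR0}. In the regular case the equation $R=0$ splits.

\begin{lemma}\label{LemDE}
The regular reduction operators of~$\mathcal L$ are the operators
\begin{equation}\label{EqQ}
Q=\p_t+g^1\p_x+(g^2u+g^3)\p_u
\end{equation}
for which $g=(g^1,g^2,g^3)(t,x)$ solves the system $\DE_1(\mathcal L)$,
\begin{equation}\label{EqE}
E:=g_t-Ag_{xx}-Bg_x+\nu h+
\begin{pmatrix}2Ag^2_x+QB\\-QC\\Fg^2-Cg^3-QF\end{pmatrix}=0.
\end{equation}
Here $h=(g^1+B,\,g^2-C,\,g^3-F)$ and $\nu=2g^1_x-QA/A$.
\end{lemma}

\begin{proof}
Let $R\equiv0$. The coefficients of $p^3$ and $p^2$ in~\eqref{EqR1} give
\[
\xi_{uu}=0,\qquad A\eta_{uu}=2A\xi_{xu}-2\xi_u(\xi+B).
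\]
So $\eta$ is a polynomial in~$u$ of degree at most three, with cubic term $-\xi_u^2u^3/(3A)$.
The coefficient of~$p$ is then $2\xi_u\eta$ plus terms of degree at most two in~$u$.
Hence $\xi_u^3=0$, so $\xi_u=\eta_{uu}=0$ and $Q$ has the form~\eqref{EqQ}.
For any $Q$ of this form, \eqref{EqR1} reads $R=-E^1p+E^2u+E^3$.
\end{proof}

\section{Linearization of determining equations}\label{SecLin}

Families that consist of the same solutions are identified.
We write $W(\cdots)$ for Wronskians with respect to~$x$ and abbreviate $W=W(v^1,v^2)$.

\begin{theorem}\label{ThmMain}
Assigning to a reduction operator of~$\mathcal L$ its invariant solutions gives the following
bijections.

{\rm(a)} Regular operators correspond to the families of solutions
\begin{equation}\label{EqFam}
u=c_1v^1(t,x)+c_2v^2(t,x)+v^3(t,x),\qquad W\ne0,
\end{equation}
with constant parameters $c_1$, $c_2$. The operator of such a family is~\eqref{EqQ} with
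\begin{equation}\label{EqWr}
\begin{split}
&g^1=-A\frac{W_x}W-B,\qquad g^2=-A\frac{W(v^1_x,v^2_x)}W+C,\\
&g^3=A\frac{W(v^1,v^2,v^3)}W+F.
\end{split}
\end{equation}

{\rm(b)} Singular operators correspond to the families of solutions $u=f(t,x,\varkappa)$ with
$f_\varkappa\ne0$. If $\varkappa=\Phi(t,x,u)$ is the inverse function, the operator of the
family is $\p_x+\eta\p_u$ with $\eta=-\Phi_x/\Phi_u$.
\end{theorem}

\begin{corollary}
The substitution~\eqref{EqWr} gives the general solution of $\DE_1(\mathcal L)$ in terms of
the uncoupled system $Lv^1=Lv^2=0$, $Lv^3=F$.
The substitution $\eta=-\Phi_x/\Phi_u$, combined with the interchange of $u$ and
$\varkappa=\Phi$, gives the general solution of $\DE_0(\mathcal L)$ in terms of the equation
$Lf=F$, where $\varkappa$ is a parameter.
\end{corollary}

\begin{note}
The condition $W\ne0$ expresses that both parameters are essential.
Indeed, if $W=0$ and $v^1\ne0$ on a rectangle, then $v^2=\phi(t)v^1$ there, and
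$0=Lv^2=\phi_tv^1$ shows that $\phi$ is constant.
In particular, $W\ne0$ on a dense open set for linearly independent analytic solutions.
\end{note}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
(a) Let $Q$ be a regular reduction operator. By Lemma~\ref{LemTransport}, its invariant
solutions are the functions $u^z$ with $z=(t_0,x_0,c_1,c_2)$.
By Lemma~\ref{LemDE}, both the equation on~$\Gamma$ and the equation $Q[u]=0$ are linear, in
general inhomogeneous. So $u^z$ has the form~\eqref{EqFam}, with $W(t_0,x_0)=1$.

Conversely, take a family~\eqref{EqFam} and define $Q$ by~\eqref{EqQ} and~\eqref{EqWr}.
Expanding the Wronskian, we get
\[
Q[u]+\Delta=-(Au_{xx}+h^1u_x-h^2u-h^3)=-\frac AW\,W(v^1,v^2,u-v^3).
\]
Hence all members of the family are $Q$-invariant. They attain every datum because $W\ne0$.
By Lemma~\ref{LemTransport}, $Q$ is a reduction operator and has no other invariant solutions.
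The family determines its operator, since $\eta-\xi p$ is the value of $u_t$ on the member
with datum $(t,x,u,p)$, and $p$ is arbitrary.

(b) The invariant solutions of a singular reduction operator are $f=u^z$ with
$z=(t_0,x_0,\varkappa)$, and $f_\varkappa(t_0,x_0,\varkappa)=1$.
Conversely, the members of a family with $f_\varkappa\ne0$ attain every datum.
They are all invariant under $\p_x+\eta\p_u$ exactly when $\eta=f_x=-\Phi_x/\Phi_u$.
Lemma~\ref{LemTransport} applies as before.
\end{proof}

\begin{note}
The theorem also describes the reductions themselves.
In case~(a) we may assume $v^1\ne0$. The ansatz of~$Q$ is $u=v^1\varphi(v^2/v^1)+v^3$, and it
gives $\Delta=-AW^2(v^1)^{-3}\varphi''$.
In case~(b) the ansatz is $u=f(t,x,\varphi(t))$, and it gives $\Delta=f_\varkappa\varphi'$.
The reduced equations are $\varphi''=0$ and $\varphi'=0$.
\end{note}

\section{Point transformations of determining equations}\label{SecTrans}

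A point transformation \emph{connects} two systems if its prolongation maps the jet manifold
of the first to that of the second.
The prolongation is defined on a dense open set of jets and is rational in the derivatives,
so the identities below can be split with respect to the derivatives.

By the chain rule, any transformation
\begin{equation}\label{EqT}
\mathcal T\colon\quad\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=U^1(t,x)u+U^0(t,x)
\end{equation}
with $T_tX_xU^1\ne0$ maps each equation~\eqref{EqL} to another one, and
$T_t\tilde\Delta=U^1\Delta$.
If $F=0$, then $\tilde F=0$ exactly when $L(U^0/U^1)=0$.
Pushing an operator forward by~$\mathcal T$ and normalizing it gives a point transformation
$\mathcal T_1$ of $(t,x,g)$ and a point transformation $\mathcal T_0$ of $(t,x,u,\eta)$:
\begin{gather}\label{EqT1}
T_t\tilde g^1=QX,\quad T_t\tilde g^2=g^2+\frac{QU^1}{U^1},\quad
T_t\tilde g^3=U^1g^3+QU^0-U^0T_t\tilde g^2,\\
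X_x\tilde\eta=U^1\eta+U^1_xu+U^0_x.\nonumber
\end{gather}

\begin{theorem}\label{ThmTrans}
Let $\mathcal L$ and $\tilde{\mathcal L}$ be equations of the form~\eqref{EqL}.
Every point transformation connecting them has the form~\eqref{EqT}.
For $i=0,1$, the map $\mathcal T\mapsto\mathcal T_i$ is a bijection from these transformations
onto the point transformations connecting $\DE_i(\mathcal L)$ with $\DE_i(\tilde{\mathcal L})$.
\end{theorem}

The map $\mathcal T\mapsto\mathcal T_i$ respects composition and does not involve the
coefficients of~$\mathcal L$. Hence the theorem has the following consequence.

\begin{corollary}
The equations $\mathcal L$, $\DE_0(\mathcal L)$ and $\DE_1(\mathcal L)$ have canonically
isomorphic point symmetry groups and maximal Lie invariance algebras.
The three corresponding classes, with or without the constraint $F=0$, have canonically
isomorphic equivalence groups. Their group classifications therefore coincide.
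\end{corollary}

We need two lemmas. In them $w$ takes values in~$\mathbb R^m$, and repeated indices are summed.

\begin{lemma}\label{LemChar}
Consider systems $aV^iV^jw_{ij}=b$ for $w=w(y)$, where the scalar $a\ne0$ and the vector~$b$
depend on the 1-jet of~$w$, and $V=V^i(y,w)\p_{y^i}\ne0$.
A point transformation connecting two such systems maps the distribution
$\mathcal D=\langle V,\p_{w^1},\dots,\p_{w^m}\rangle$ onto the corresponding
distribution~$\tilde{\mathcal D}$.
\end{lemma}

\begin{proof}
Write the transformation as $\tilde y=Y(y,w)$, $\tilde w=\Theta(y,w)$.
Differentiating $\tilde w(Y)=\Theta$ twice gives
\begin{equation}\label{EqChain}
\tilde w_{kl}\,D_iY^kD_jY^l=\rho\,w_{ij}+\cdots,\qquad \rho=\Theta_w-\tilde w_kY^k_w,
\end{equation}
where the dots depend only on the 1-jet. The matrix $\rho$ is invertible, because $\rho c=0$
means that the image of the vertical vector $c\cdot\p_w$ is tangent to the transformed graph.

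Take a 2-jet satisfying the first system, a covector $\alpha$ with $\alpha_iV^i=0$, and a
vector $c\ne0$. Adding $c\alpha_i\alpha_j$ to $w_{ij}$ preserves the first system.
It adds $\rho c\,\tilde\alpha_k\tilde\alpha_l$ to $\tilde w_{kl}$, where
$\alpha_i=\tilde\alpha_kD_iY^k$. Therefore $\tilde\alpha_k\tilde V^k=0$.
Since this holds for all such~$\alpha$, the vector $V^iD_iY$ is proportional to~$\tilde V$.
In other words, $V+V^iw_i\cdot\p_w$ is mapped into~$\tilde{\mathcal D}$.
These vectors span $\mathcal D$ as the first derivatives vary, and the two distributions have
equal rank.
\end{proof}

\begin{lemma}\label{LemForm}
Consider systems $E:=w_t-A(t,x)w_{xx}-b(t,x,w,w_x)=0$ with a scalar $A\ne0$ and $b$ affine
in~$w_x$. A point transformation connecting two such systems has the form
\[
\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde w=G(t,x)w+G^0(t,x).
\]
Moreover, $T_t\tilde A=X_x^2A$ and $T_t\tilde E=GE$.
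\end{lemma}

\begin{proof}
Here $\mathcal D=\ker dt$, so $\tilde t=T(t)$ by Lemma~\ref{LemChar}.
With $\rho$ from~\eqref{EqChain}, the chain rule now gives
\[
T_t\tilde w_{\tilde t}=\rho w_t+\cdots,\qquad
(D_xX)^2\tilde w_{\tilde x\tilde x}=\rho w_{xx}+\cdots,
\]
where the dots, like $\tilde w_{\tilde x}$, depend only on $(t,x,w,w_x)$.
Substitute $w_t=Aw_{xx}+b$ into $\tilde E=0$. The coefficient of $w_{xx}$ gives
$T_t\tilde A=A(X_x+X_ww_x)^2$. The left side is free of~$w_x$, so $X_w=0$.
The only term quadratic in $w_x$ is then a nonzero multiple of $\Theta_{ww}(w_x,w_x)$, so
$\Theta_{ww}=0$. Finally, $T_t\tilde E-GE$ is free of $w_t$ and vanishes when $E=0$, so it
vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTrans}]
The first assertion is Lemma~\ref{LemForm} with $m=1$.
By~\eqref{EqTransport}, $R(z)$ is the derivative of $\Delta$ along~$Q$ on an invariant
function, at a point where $\Delta=0$.
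A transformation~\eqref{EqT} preserves invariance and multiplies $\Delta$ and the normalized
operator by nonzero factors. Hence it multiplies $R$ by a nonzero factor, and
$\mathcal T_i$ connects $\DE_i(\mathcal L)$ with $\DE_i(\tilde{\mathcal L})$.
The map $\mathcal T\mapsto\mathcal T_i$ is injective. For $i=0$ this is clear, and for $i=1$
the coefficients of $g^3$ and $g^2$ in $T_t\tilde g^3$ are $U^1$ and $-U^0$.
It remains to show that any point transformation $\mathcal S$ connecting $\DE_i(\mathcal L)$
with $\DE_i(\tilde{\mathcal L})$ is induced.

\medskip\noindent{\it The case $i=0$.}
Write $\mathcal S$ as $(\tilde t,\tilde x,\tilde u,\tilde\eta)=(T,X,U,P)(t,x,u,\eta)$.
Lemma~\ref{LemChar} applies with $V=\p_x+\eta\p_u$. The distribution $\mathcal D$ is the common
kernel of $dt$ and $du-\eta\,dx$, and $\mathcal D+[\mathcal D,\mathcal D]=\ker dt$.
Both distributions are preserved, so
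\begin{equation}\label{EqContact}
T=T(t),\qquad dU-P\,dX=\rho\,(du-\eta\,dx)+\sigma\,dt
\end{equation}
for some functions $\rho\ne0$ and $\sigma$ of $(t,x,u,\eta)$.

Put $r=Q\eta$. The vector $V+r\p_\eta$ spans the intersection of $\mathcal D$ with the tangent
space to the graph of~$\eta$. It is therefore mapped to a multiple of its counterpart, and
\begin{equation}\label{EqMoeb}
\tilde r=\frac{P_x+\eta P_u+rP_\eta}{X_x+\eta X_u+rX_\eta}.
\end{equation}
Recall that $\zeta=Ar+B\eta+Cu+F$. On the graph of~$\eta$, the form
$\omega=du-\eta\,dx-\zeta\,dt$ satisfies
\[
\omega\wedge d\omega=-(\eta_t+\zeta\eta_u-Q\zeta)\,dt\wedge dx\wedge du,
\]
so $\DE_0(\mathcal L)$ is the condition $\omega\wedge d\omega=0$.
By~\eqref{EqContact} and~\eqref{EqMoeb},
\[
\tilde\omega=\rho\,(\omega-K\,dt),\qquad K=\frac{T_t\tilde\zeta-\sigma}\rho-\zeta,
\]
where $K$ depends only on $(t,x,u,\eta,r)$.
Thus, in the old variables, $\DE_0(\tilde{\mathcal L})$ is $\DE_0(\mathcal L)$ with $\zeta$
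replaced by $\zeta+K$. Subtracting the two equations, we find that on $\DE_0(\mathcal L)$
\[
K\eta_u=K_x+\eta K_u+rK_\eta+(Qr)K_r.
\]
The equation $\DE_0(\mathcal L)$ only prescribes~$\eta_t$, so $\eta_u$ can be varied with $r$
and $Qr$ fixed. Hence $K=0$.

It follows that $\tilde\zeta$, and with it $\tilde r$, is a nonconstant affine function of~$r$.
By~\eqref{EqMoeb} this forces $X_\eta=0$, since otherwise $\tilde r$ would have a finite limit
as $r\to\infty$. Then $U_\eta=PX_\eta=0$ by~\eqref{EqContact}, so $\mathcal T=(T,X,U)$ is a
point transformation of $(t,x,u)$.
For a function $u(t,x)$, put $\eta=u_x$ and $r=u_{xx}$.
Then \eqref{EqContact} and~\eqref{EqMoeb} give $\tilde\eta=\tilde u_{\tilde x}$ and
$\tilde r=\tilde u_{\tilde x\tilde x}$, and $\tilde\omega=\rho\omega$ becomes
$T_t\tilde\Delta=\rho\Delta$.
So $\mathcal T$ connects $\mathcal L$ with $\tilde{\mathcal L}$, and $\mathcal S=\mathcal T_0$.

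\medskip\noindent{\it The case $i=1$.}
Lemma~\ref{LemForm} applies to the system~\eqref{EqE}.
For any $\mathcal T$ of the form~\eqref{EqT}, we may replace $\mathcal S$ by
$\mathcal S\circ\mathcal T_1^{-1}$ and $\mathcal L$ by its image under~$\mathcal T$.
It suffices to reach $\mathcal S={\rm id}$ and $\mathcal L=\tilde{\mathcal L}$ in this way.
A first replacement achieves $\tilde t=t$ and $\tilde x=x$. Then $\tilde A=A$, $\tilde E=GE$
and $\tilde h=Gh+h^0$ for some $h^0(t,x)$.

Let $e_1,e_2,e_3$ be the standard basis, and put $s=g_x$. Upper indices denote components.
The terms of $E$ that contain~$s$ are $2s^1h+2As^2e_1-Bs$.
The terms of $\tilde E=GE$ that contain~$s$ therefore give
\begin{equation}\label{EqMatrix}
(Gs)^1(Gh+h^0)-s^1Gh+A\bigl((Gs)^2e_1-s^2Ge_1\bigr)+\beta Gs=AG_xs,
\end{equation}
where $\beta=(B-\tilde B)/2$.
The part linear in~$h$ gives $(Gs)^1=s^1$. The first component of~\eqref{EqMatrix} then gives
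$(Gs)^2=s^2$ whenever $s^1=0$.
So $G$ is lower triangular with diagonal $(1,1,G^{33})$.
By~\eqref{EqT1}, the transformation $\tilde u=G^{33}u-G^{32}$ induces a matrix with the same
second and third columns as~$G$. After a second replacement we thus have $Ge_2=e_2$ and
$Ge_3=e_3$.

Now put $s=e_3$, $s=e_2$ and $s=e_1$ in~\eqref{EqMatrix}.
We obtain in turn $\beta=0$, $Ge_1=e_1$ and $h^0=0$.
Hence $\tilde B=B$, $\tilde h=h$, $\tilde\nu=\nu$ and $\tilde E=E$. By~\eqref{EqE},
\[
0=\tilde E^3-E^3=(\tilde F-F)g^2-(\tilde C-C)g^3+\cdots,
\]
where the dots depend only on $(t,x,g^1)$.
So $\tilde F=F$ and $\tilde C=C$, which gives $\tilde{\mathcal L}=\mathcal L$ and $\tilde g=g$.
\end{proof}

\section{Lie-invariant solutions of determining equations}\label{SecLie}

By Theorem~\ref{ThmTrans}, every Lie symmetry of $\DE_i(\mathcal L)$ is the operator $Z_i$
induced by a Lie symmetry
\[
Z=\tau(t)\p_t+\xi(t,x)\p_x+\bigl(\chi^1(t,x)u+\chi^0(t,x)\bigr)\p_u
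\]
of~$\mathcal L$. Let $\mathfrak g$ be a finite-dimensional algebra of such symmetries, and let
$\mathfrak g_0$ be the algebra it induces for $\DE_0(\mathcal L)$.
A one-parameter family of solutions is \emph{associated with}~$\mathfrak g$ if either all its
members are $\mathfrak g$-invariant, or it is the local orbit of a solution whose isotropy
subalgebra has codimension one in~$\mathfrak g$.
For $\dim\mathfrak g=1$ and $\dim\mathfrak g=2$ these are the singular and regular associated
families of~\cite{P}.

\begin{theorem}\label{ThmLie}
{\rm(a)} Near generic values of the parameter~$\varkappa$, the bijection of
Theorem~\ref{ThmMain}(b) matches the $\mathfrak g_0$-invariant solutions of
$\DE_0(\mathcal L)$ with the families associated with~$\mathfrak g$.

{\rm(b)} If a solution $g$ of $\DE_1(\mathcal L)$ is $Z_1$-invariant, then the triple
$(v^1,v^2,v^3)$ in~\eqref{EqWr} is invariant under
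\[
\tau\p_t+\xi\p_x+\chi^1v^j\p_{v^j}+\chi^0\p_{v^3}+\lambda_{jq}v^q\p_{v^j}
\]
for some constants $\lambda_{jq}$, where $j=1,2,3$ and $q=1,2$.

{\rm(c)} If moreover $\tau=0$ and $\xi\ne0$, then the operator~\eqref{EqQ} is a Lie symmetry
of~$\mathcal L$ up to a nonvanishing factor.
\end{theorem}

\begin{note}
In~(a), ``generic'' means outside a closed nowhere dense set. This restriction belongs to the
local setting and cannot be dropped. For the heat equation and
$\mathfrak g=\langle\p_t\rangle$, the family $\varkappa e^{t+x}$ has the invariant coefficient
$\eta=u$ but consists of three orbits near $\varkappa=0$.
\end{note}

\begin{proof}[Proof of Theorem~\ref{ThmLie}]
By Theorem~\ref{ThmMain}, a solution of $\DE_i(\mathcal L)$ is $Z_i$-invariant exactly when
the flow of~$Z$ permutes the members of the corresponding family.

(a) Associated families are clearly permuted by these flows.
Conversely, if a family is permuted, each $Z\in\mathfrak g$ acts on the parameter by a vector
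field $\lambda_Z(\varkappa)\p_\varkappa$, which is linear in~$Z$.
A member is $Z$-invariant exactly when $\lambda_Z(\varkappa)=0$.
The common zeros of the $\lambda_Z$ form a closed set, whose boundary is nowhere dense.
In the interior of this set all members are $\mathfrak g$-invariant.
Outside it the action is locally transitive, with isotropy of codimension one.

(b) The flow preserves the affine plane~\eqref{EqFam}. Differentiating along the flow shows
that $Z[v^3+c_qv^q]$ is a linear combination of $v^1$ and $v^2$ with constant coefficients,
for all $c_1$, $c_2$. Taking $(c_1,c_2)=(0,0)$, $(1,0)$, $(0,1)$ and subtracting gives the claim.

(c) Solving $ZX=1$ and $Z(U^1u+U^0)=0$, we find a transformation~\eqref{EqT} that maps $Z$
to~$\p_x$. After it, $A$, $B$, $C$, $F$ and $g$ depend only on~$t$.
Next apply $\tilde t=T(t)$, $\tilde x=x+X^0(t)$, $\tilde u=U^1(t)u+U^0(t)$ with
\[
T_t=A,\qquad X^0_t=B,\qquad U^1_t=-CU^1,\qquad U^0_t=-FU^1.
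\]
This preserves $\p_x$ and turns $\mathcal L$ into the heat equation.
The system~\eqref{EqE} becomes $g_t=0$, so $g$ is constant, and~\eqref{EqQ} is then a Lie
symmetry of the heat equation.
\end{proof}

\section{Discussion}\label{SecDisc}

The proofs show where linearity matters.
In the regular case it forces the operator to be affine in~$u$, and so makes the family of
invariant solutions affine in its parameters.
In the singular case it is not needed for Theorem~\ref{ThmMain}(b), in agreement
with~\cite{ZL,KP08}.
Likewise, up to the conclusion $K=0$, the proof of Theorem~\ref{ThmTrans} for $i=0$ uses only
that $\zeta$ is a function of $(t,x,u,\eta,r)$ with $\zeta_r\ne0$.
For arbitrary second-order evolution equations, it thus shows that every point transformation
between the singular determining equations comes from a contact transformation between the
equations. This is a converse to the inheritance of symmetries observed by Nucci~\cite{N}.
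Linearity enters afterwards, to show that the contact transformation is a point one.

\end{document}
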